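\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\rank}{rank}

\title{The Threshold for Identification in Discrete Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chambers and Turansick showed that the largest identified random utility model on $n$ alternatives has $D=(n-2)2^{n-1}+2$ preferences. We strengthen this extremal statement to a sharp threshold. Let $\lambda=\sqrt{\pi n/2}$. There is a critical size $D\big(1-(1+o(1))e^{-\lambda}/\sqrt{\lambda}\big)$ below which almost every model is identified and above which almost none is. The same threshold applies when the analyst is not told the model. Below it, almost every distribution over preferences is the unique sparsest rationalization of its own choice data.
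\end{abstract}

\section{Introduction}

In the random utility model, choice frequencies come from a distribution over preferences. An analyst who wants to evaluate welfare needs to recover that distribution, and with four or more alternatives the data do not always determine it. A standard remedy is to restrict which preferences may appear. \citet{CT} found the limit of this remedy. With $n$ alternatives, an identified model contains at most $D=(n-2)2^{n-1}+2$ preferences, and some identified model contains exactly that many.

Their theorem concerns the most favorable model. It leaves open whether an ordinary collection of, say, $D/2$ preferences is identified. Our main result settles this. As $n$ grows, the fraction of models of size $m$ that are identified falls from nearly one to nearly zero as $m$ crosses
\[
D-(1+o(1))\,\frac{e^{-\sqrt{\pi n/2}}}{(\pi n/2)^{1/4}}\,D .
\]
In particular, almost every model whose size is $99\%$ of the maximum is identified, with no structure imposed on its preferences. On the other hand, almost no model of size exactly $D$ is identified. The gap between the threshold and $D$ is asymptotically the number of Block--Marschak polynomials that a typical model of this size forces to be zero.

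We next drop the assumption that the model is specified in advance. Suppose that the analyst allows all $n!$ preferences and looks for the rationalization with the fewest types. Below the threshold, this procedure returns the true distribution for almost every support and almost all weights. Above the threshold it fails for almost every support. Thus, for a typical population, not knowing which preferences are present changes neither the first nor the second term of the number of types that can be recovered.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the main theorem and proves it from a few intermediate results, whose proofs are in the appendix. Section~\ref{sec:unknown} treats unknown supports, and Section~\ref{sec:lit} reviews earlier work.

\section{Model and Preliminaries}\label{sec:model}

Let $X=\{1,\dots,n\}$ be the set of alternatives and let $\cL$ be the set of linear orders, or preferences, on $X$. A distribution $\nu\in\Delta(\cL)$ generates the random choice rule $p_\nu$, where for $x\in A\subseteq X$ the number $p_\nu(x,A)$ is the $\nu$-probability that $x$ is the best element of $A$. Every menu is observed.

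\begin{dfn}
A \textbf{model} is a nonempty set $M\subseteq\cL$. It is \textbf{identified} if $\nu\mapsto p_\nu$ is injective on $\Delta(M)$.
\end{dfn}

We use the probability flow diagram of \citet{Fiorini}. Its nodes are the subsets of $X$, and it has an edge from $A$ to $A\setminus\{x\}$ whenever $x\in A$. We call $A$ a parent of $A\setminus\{x\}$, and $A\setminus\{x\}$ a child of $A$. Nodes other than $X$ and $\emptyset$ are \emph{inner}. \emph{Level} $k$ consists of the nodes of size $k$. The edges of level $k$ are those leaving these nodes, and there are $N_k=k\binom nk$ of them.

For $\sigma\in\cL$, let $A_k(\sigma)$ be the set of its $k$ worst alternatives. We identify $\sigma$ with the \emph{path} $X=A_n(\sigma),\dots,A_0(\sigma)=\emptyset$, and write $q_\sigma$ for the indicator vector of the edges on this path. By \citet{Falmagne}, the M\"obius inverse of $p_\nu$, whose entries are the Block--Marschak polynomials, is $\sum_\sigma\nu(\sigma)q_\sigma$. This vector and $p_\nu$ therefore determine each other.

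\begin{thm}[\citealp{CT}]\label{thm:CT}
A model $M$ is identified exactly when the vectors $q_\sigma$, $\sigma\in M$, are linearly independent over $\mathbb R$. The largest identified model has size $D=(n-2)2^{n-1}+2$.
\end{thm}

Three further quantities appear in our results:
\[
\lambda=\sqrt{\pi n/2},\qquad \Gamma=\sum_{k=1}^n N_k\,e^{-D/N_k},\qquad W=De^{-4\lambda/3}.
\]
All limits are taken as $n\to\infty$, inequalities are asserted for large $n$, and logarithms are natural. The letter $c$ denotes a positive constant that may change from line to line.

\begin{lem}\label{lem:sizes}
We have $\Gamma\sim De^{-\lambda}/\sqrt\lambda$ and $\min_k D/N_k\sim\lambda$. Moreover, $D/\binom nk\geq cn^{3/2}$ for all $k$, and $D/\binom nk\leq n^{3/2}\exp\big(O(1+(k-n/2)^2/n)\big)$ for $n/3\leq k\leq 2n/3$.
\end{lem}

In particular, $W=o(\Gamma)$ and $\Gamma=o(D)$.

\section{The Size of a Typical Identified Model}\label{sec:main}

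The following is our main result.

\begin{thm}\label{thm:main}
The following statements hold uniformly in $m$.
\begin{enumerate}
\item If $m\leq D-\Gamma-W$, then the fraction of models of size $m$ that are not identified is at most $(n!)^{-2+o(1)}$.
\item If $m\geq D-\Gamma+W$, then the fraction of models of size $m$ that are identified tends to zero.
\end{enumerate}
\end{thm}

Each half of the theorem is matched by a simple obstruction.

\begin{ex}[Fishburn Quadruples]
Let $\alpha$ and $\beta$ be distinct orderings of $\{3,\dots,n\}$, and list preferences from best to worst. As in \citet{Fishburn}, we have $q_{12\alpha}+q_{21\beta}=q_{12\beta}+q_{21\alpha}$. So at least a fraction $\binom{(n-2)!}{2}/\binom{n!}{4}=(n!)^{-2+o(1)}$ of the models of size four are unidentified. The unidentified fraction is nondecreasing in $m$. Hence the exponent $-2$ in part 1 is optimal for every $m$ between $4$ and $D-\Gamma-W$.
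\end{ex}

\begin{ex}[Unused Edges]
A uniformly random path uses a given edge of level $k$ with probability $1/N_k$. A typical model of size close to $D$ thus misses about $\Gamma$ edges. As the proof of part 2 shows, each missed edge costs one dimension. Part 1 says that all other obstructions together move the threshold by only $o(\Gamma)$.
\end{ex}

The theorem also shows that the bound of \citet{CT} is attained by a great many models.

\begin{cor}
At least $e^{-n\Gamma}\binom{n!}{D}=e^{-o(D)}\binom{n!}{D}$ models of size $D$ are identified.
\end{cor}

\begin{proof}
Relabel the alternatives of an identified model of size $D$ at random. At least one of the resulting $D$ vectors lies outside any given subspace of dimension less than $D$. A uniformly random path therefore lies outside that subspace with probability at least $1/D$. Now draw $D$ paths without replacement. The first $\lfloor D-\Gamma-W\rfloor$ are independent with probability at least $1/2$, so all $D$ are independent with probability at least $D^{-\Gamma-W-1}/2\geq e^{-n\Gamma}$.
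\end{proof}

We turn to the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:sample} and~\ref{sec:jump} collect the ingredients.

\subsection{Sampling Preferences}\label{sec:sample}

Let $\rho$ and $\varepsilon$ be sufficiently small positive absolute constants. Their values are chosen in the proof of Proposition~\ref{prop:end}. Fix a prime $r\geq e^{1/\varepsilon}$, let $\F$ be the field with $r$ elements, and put
\[
\delta=e^{-\rho^2n/20}.
\]
Note that $\delta$ is eventually smaller than any fixed power of $e^{-\lambda}$. The constants $c$ and those in $O(\cdot)$ may depend on $\rho$, $\varepsilon$ and $r$. Constants written $C$ do not.

For part 1 we regard each $q_\sigma$ as a vector over $\F$. This suffices, since integer vectors that are independent over $\F$ are independent over $\mathbb R$.

\begin{dfn}
A \textbf{relation} is a nonempty multiset $J$ of paths whose members can be given nonzero coefficients $a_\sigma\in\F$ with $\sum_{\sigma\in J}a_\sigma q_\sigma=0$. A member of a multiset is \textbf{redundant} if its vector is spanned by those of the other members. The \textbf{nullity} $Z(M)$ of a multiset $M$ is its size minus its rank. The \textbf{load} $\ell_M(\cdot)$ of a node or edge is the number of members of $M$ passing through it.
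\end{dfn}

Let independent uniformly random paths arrive at the times of a Poisson process of rate one. The \emph{sample} $M_t$ is the multiset of arrivals up to time $t$. Let $U_t$ be its span and $T_t$ the multiset of its redundant members. Both increase with $t$, and every relation in $M_t$ lies in $T_t$. By symmetry,
\[
h(t)=\Prob(q_\sigma\in U_t)
\]
does not depend on $\sigma$. It is nondecreasing in $t$.

The symbols $\Prob$ and $\E$ refer to the sample. We write $\avg$ for the average over all paths $\sigma$ with the sample held fixed. We often use the Mecke formula \citep[Chapter 4]{LP},
\[
\E\sum_{\sigma\in M_t}\Psi(\sigma,M_t\setminus\sigma)=t\,\E\avg\Psi(\sigma,M_t),
\]
and its consequence that the expected number of $j$-element subfamilies of $M_t$ with a given property is $t^j/j!$ times the probability that $j$ independent uniform paths have that property.

The main difficulty is that nearly all edges lie within $O(\sqrt n)$ levels of the middle, and a path changes little while crossing these levels. Relations might then form in one region of the diagram earlier than in others. To exclude this, we separate slowly varying functions of the nodes from the rest.

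Give the real functions on level $k$ the inner product $\langle\psi,\psi'\rangle=\avg\psi(A_k)\psi'(A_k)$ and the associated norm. For $l=k\pm1$, let $K$ send a function $\psi$ on level $k$ to the conditional mean of $\psi(A_k)$ given $A_l$. The two maps between a pair of adjacent levels are adjoint. We use the standard decomposition of the Johnson scheme \citep{Delsarte}. The functions on level $k$ form an orthogonal sum of spaces $H_{k,i}$, $0\leq i\leq\min(k,n-k)$. These are invariant under relabeling of alternatives, $H_{k,0}$ consists of the constants, and $\dim H_{k,i}=\binom ni-\binom n{i-1}$. The maps $K$ preserve the index $i$. Passing from level $k$ to level $k-1$ and back multiplies $H_{k,i}$ by
\begin{equation}\label{eq:eigen}
\Big(1-\frac ik\Big)\Big(1-\frac{i}{n-k+1}\Big)\leq\Big(1-\frac{2i}{n+1}\Big)^2 .
\end{equation}

For $0<\varrho<1$, let $P_\varrho$ be the orthogonal projection onto the spaces with $i\leq(1-\varrho)(n+1)/2$, and let $Q_\varrho=I-P_\varrho$. By \eqref{eq:eigen}, $K$ has norm at most $\varrho$ on the range of $Q_\varrho$. The nodes of a uniform path form a Markov chain, so for $\psi$ on level $k$ and $\psi'$ on level $l$,
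\begin{equation}\label{eq:mix}
|\avg\psi(A_k)\psi'(A_l)|\leq\|P_\varrho\psi\|\,\|P_\varrho\psi'\|+\varrho^{|k-l|}\|Q_\varrho\psi\|\,\|Q_\varrho\psi'\| .
\end{equation}
On each level, $\rank P_\varrho\leq\binom{n}{\lfloor(1-\varrho)(n+1)/2\rfloor}$. We abbreviate $P=P_\rho$ and $Q=Q_\rho$. The bound $\binom ni\leq2^ne^{-2(n/2-i)^2/n}$ gives $\rank P\leq\delta^{10}D$.

Given $t$, let $\Lambda_k=t/\binom nk$ be the mean load of a node of level $k$. For such a node $A$, define
\[
g_k(A)=\text{the share of all paths $\sigma$ through $A$ with $q_\sigma\notin U_t$},\qquad d_k(A)=\frac{\ell_{T_t}(A)}{\Lambda_k}.
\]
Their expectations are $1-h(t)$ and $h(t)$. The next lemma says that, at suitable times, their slowly varying parts are almost constant.

\begin{lem}\label{lem:regular}
There is a constant $C$ such that every interval of length $\delta D$ in $[D/2,D]$ contains a time $t$ at which, for every $k$,
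\[
\E\|Pg_k-(1-h(t))\|\leq C\delta\qquad\text{and}\qquad\E\|Pd_k-h(t)\|\leq C\delta .
\]
\end{lem}

We call a time in $[D/2,D]$ with this property \emph{regular}.

\subsection{Locating the Jump}\label{sec:jump}

At a regular time, $h$ is either tiny or close to one. The second possibility cannot arise much before time $D-\Gamma$.

\begin{prop}\label{prop:gap}
If $t$ is regular, then $h(t)<\delta^{1/2}$ or $h(t)>1-6\varepsilon$.
\end{prop}

\begin{prop}\label{prop:end}
If $t\in[D-2\Gamma,D]$ is regular and $h(t)>1-6\varepsilon$, then $t\geq D-\Gamma-2De^{-1.4\lambda}$.
\end{prop}

Small relations are handled separately.

\begin{lem}\label{lem:small}
For $t\leq D$, the probability that $M_t$ contains a relation consisting of at most $\delta^{1/4}D$ paths, all distinct, is at most $(n!)^{-2+o(1)}$.
\end{lem}

These results give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} By Lemma~\ref{lem:regular}, there is a regular $t\in[D-\Gamma-W/2,\,D-\Gamma-W/4]$. Since $De^{-1.4\lambda}=o(W)$, Propositions~\ref{prop:gap} and~\ref{prop:end} give $h(t)<\delta^{1/2}$. Hence $\E Z(M_t)\leq\E|T_t|=th(t)\leq\delta^{1/2}D$. One arrival changes the nullity by at most one, so the concentration inequality \eqref{eq:mgf} in the appendix gives
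\[
\Prob\big(Z(M_t)>2\delta^{1/2}D\big)\leq e^{-\delta D/4}.
\]

Let $t_0=t-W/4$, and run time backward from $t$ to $t_0$. Each path present at time $t'$ leaves at rate $1/t'\geq1/D$, and the nullity falls by one whenever a redundant path leaves. If $|T_{t_0}|>\delta^{1/4}D$, these falls occur at rate at least $\delta^{1/4}$ throughout the interval. Their number is at most $Z(M_t)$. Therefore
\[
\Prob\big(|T_{t_0}|>\delta^{1/4}D\big)\leq e^{-\delta D/4}+\Prob\big(\mathrm{Poisson}(\delta^{1/4}W/4)\leq2\delta^{1/2}D\big)\leq2e^{-\delta D/4},
\]
where we used $\delta^{1/2}D=o(\delta^{1/4}W)$. This bound is smaller than every fixed power of $1/n!$. By Lemma~\ref{lem:small}, the distinct paths in $M_{t_0}$ are thus linearly independent except with probability $(n!)^{-2+o(1)}$.

The number of distinct paths in $M_{t_0}$ is binomial with mean at least $t_0-t_0^2/n!\geq m+W/5$. It is less than $m$ with probability at most $e^{-cW^2/D}$, which is again negligible. The first $m$ distinct paths to arrive form a uniformly random model of size $m$, and part 1 follows from Theorem~\ref{thm:CT}.

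\emph{Part 2.} By monotonicity we may take $m=\lceil D-\Gamma+W\rceil\leq D$. Draw $m$ independent uniform paths. With probability tending to one they are distinct, because $m^2=o(n!)$. With probability tending to one they also visit every node, because each node is missed with probability at most $e^{-cn^{3/2}}$.

The number $Y$ of unused edges has mean at least $\sum_kN_k(1-1/N_k)^D\geq\Gamma-n$. Replacing one path changes $Y$ by at most $n$, so its variance is at most $n^2D=o(W^2)$ by the Efron--Stein inequality. Thus $Y>\Gamma-W$ with probability tending to one.

On these events the used edges form a connected graph on all $2^n$ nodes. The flow conservation equations at its $2^n-2$ inner nodes are then linearly independent, and every sampled $q_\sigma$ satisfies them. So the sampled vectors span a real space of dimension at most $n2^{n-1}-Y-(2^n-2)=D-Y<m$.
\end{proof}

\section{Identification without a Prespecified Model}\label{sec:unknown}

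Identification of $M$ compares only distributions supported on $M$. We now let the competing distribution use any preferences at all, as long as it does not use more of them.

\begin{dfn}
A model $M$ is \textbf{self-identifying} if the following holds for Lebesgue almost every $\nu\in\Delta(M)$. If $\nu'\in\Delta(\cL)$ has at most $|M|$ preferences in its support and $p_{\nu'}=p_\nu$, then $\nu'=\nu$.
\end{dfn}

This is more demanding than identification.

\begin{ex}[Fishburn Quadruples Revisited]
The model $\{1234,2143,1243\}$ is identified. Take any distribution with full support on it. Move equal masses from $1234$ and $2143$ to $1243$ and $2134$ until one of the first two weights is zero. The data do not change, and at most three preferences are used. So the model is not self-identifying. \citet{JS} give a similar example for data on ranks.
\end{ex}

\begin{prop}\label{prop:self}
If $M\cup\{\sigma\}$ is identified for every $\sigma\in\cL$, then $M$ is self-identifying.
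\end{prop}

\begin{proof}
Write $S(M)$ for the real span of the vectors of $M$. By hypothesis, it has dimension $|M|$ and contains no $q_\sigma$ with $\sigma\notin M$. Let $M'\neq M$ be a model with $|M'|\leq|M|$. If $S(M')\supseteq S(M)$, then the two spans are equal and $|M'|=|M|$. This forces $M'\subseteq M$ and hence $M'=M$, a contradiction.

So $S(M')\cap S(M)$ is a proper subspace of $S(M)$, and the $\nu\in\Delta(M)$ with $\sum_\sigma\nu(\sigma)q_\sigma\in S(M')$ form a null set. Outside the union of these finitely many null sets, any $\nu'$ as in the definition has support $M$. It equals $\nu$ because $M$ is identified.
\end{proof}

\begin{thm}\label{thm:self}
\begin{enumerate}
\item If $m\leq D-\Gamma-W-1$, then all but a fraction $(n!)^{-1+o(1)}$ of the models of size $m$ are self-identifying.
\item If $m\geq D-\Gamma+W$, then for all but a vanishing fraction of the models $M$ of size $m$, the data of every $\nu\in\Delta(M)$ can be generated by fewer than $m$ preferences.
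\end{enumerate}
\end{thm}

\begin{proof}
Adding a uniformly random new preference to a uniformly random model of size $m$ gives a uniformly random model of size $m+1$. By Theorem~\ref{thm:main}, the expected number of $\sigma\notin M$ for which $M\cup\{\sigma\}$ is unidentified is at most $n!\cdot(n!)^{-2+o(1)}$. Part 1 now follows from Proposition~\ref{prop:self}.

For part 2, almost every $M$ admits real numbers $a_\sigma$, not all zero, with $\sum_{\sigma\in M}a_\sigma q_\sigma=0$. They sum to zero because every path has $n$ edges. Moving $\nu$ in the direction $a$ until some weight is zero leaves the data unchanged.
\end{proof}

Our results are asymptotic, and they weight all models of a given size equally. We do not claim that the error term $W$ is optimal. Theorem~\ref{thm:self} is a uniqueness statement and does not supply an efficient way to find the sparsest rationalization.

\section{Related Literature}\label{sec:lit}

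This paper draws on three lines of work. The first concerns identification of random utility. The closest paper is \citet{CT}, from which we take the question, the number $D$, and the reduction to linear independence of paths. That reduction builds on \citet{Falmagne} and \citet{Fiorini}. The corresponding dimension formula for the random utility polytope appears in \citet{DS}. \citet{CNS} compute the dimension for restricted collections of menus, and \citet{MS} compute it for best--worst choice. Results of this kind determine the largest identified model but do not describe typical models. \citet{ABL} and \citet{CT} give structural conditions that suffice for identification. \citet{Turansick} characterizes the data with a unique rationalization. \citet{CaT} characterize identifying restrictions through swaps of lower segments of preferences. Our theorem determines how often a support restriction of a given size meets their criterion.

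The second line studies sparse distributions over rankings. The criterion of sparsest fit, and the idea of testing it on a random support with generic weights, are due to \citet{JS} and \citet{FJS}. They consider data such as rank marginals and pairwise comparisons. Their guarantees require each preference in the support to have an observation to which it alone contributes. Theorem~\ref{thm:self} imposes no such condition and gives the sharp threshold when choices from all menus are observed.

The third line concerns ranks of sparse random matrices. \citet{DM} and \citet{PS} use moment computations to find thresholds for linear independence. \citet{CEGHR} and \citet{CKKR} perturb a random matrix slightly to make it regular and then study its frozen variables, and the latter paper combines this with a moment bound. Our strategy follows that pattern, and the sound edges in the appendix are an analogue of frozen variables. The function $h$ is an analogue of the EXIT function in coding theory; see \citet{KKMPSU}. That rank is lost mainly through empty coordinates parallels the theorem of \citet{CV} on random graphs. These results do not apply directly here, because the nonzero coordinates of each of our vectors must form a path.

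\appendix

\section{Omitted Proofs}

Besides the usual Chernoff bounds, we use two concentration inequalities. First, suppose that adding one path to $M_t$ always changes a real function $\Phi(M_t)$ by at most one. Then
\begin{equation}\label{eq:mgf}
\log\E e^{\zeta(\Phi-\E\Phi)}\leq t\big(e^{|\zeta|}-1-|\zeta|\big)\leq t\zeta^2\qquad\text{for }|\zeta|\leq1 .
\end{equation}
This is Bennett's inequality for the Doob martingale of $\Phi$, whose jumps arrive at rate one and have size at most one.

Second, we use the matrix Chernoff bound \citep[Theorem 1.1]{Tropp}. Consider a sum of independent positive semidefinite matrices of order $d$, each of norm at most $R$. If its mean has norm at most $\mu$, then its norm exceeds $e^2\mu$ with probability at most $d\exp(-e^2\mu/R)$.

\subsection{Proof of Lemma~\ref{lem:sizes}}

\begin{proof}
The bounds on $D/\binom nk$ follow from Stirling's formula. Put $x=k-(n+1)/2$. Since $N_k=n\binom{n-1}{k-1}$, Stirling's formula also gives, for $|x|\leq n^{0.3}$,
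\[
D/N_k=\lambda\exp\big(2x^2/n+O(1/n)\big)=\lambda+2\lambda x^2/n+o(1).
\]
As $N_k$ decreases in $|x|$, we get $\min_kD/N_k\sim\lambda$. For the same reason, the terms with $|x|>n^{0.3}$ contribute at most $nDe^{-\lambda-cn^{0.1}}$ to $\Gamma$. Hence
\[
\Gamma\sim\frac{De^{-\lambda}}{\lambda}\int_{-\infty}^\infty e^{-2\lambda x^2/n}\,dx=\frac{De^{-\lambda}}{\lambda}\sqrt{\frac{\pi n}{2\lambda}}=\frac{De^{-\lambda}}{\sqrt\lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular}}

\begin{proof}
Let $s=\delta^3D$. The given interval contains at least $\delta^{-2}/3$ nonoverlapping intervals of length $2s$. So it contains a time $t$ with $h(t+s)-h(t-s)\leq3\delta^2$. Fix $k$.

Let $w$ be a function from level $k$ to $[0,1]$, and put $\bar w=\langle w,1\rangle$. Let $M^\pm$ consist of the arrivals $\sigma$ that occur by time $t\pm s\,w(A_k(\sigma))$. Conditioning on the multiset $M_t$ but not on its arrival times, define
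\[
\Phi^+=\E[Z(M^+)-Z(M_t)\mid M_t],\qquad\Phi^-=\E[Z(M_t)-Z(M^-)\mid M_t].
\]
Given $M_t$, the multiset $M^+$ is formed by independent Poisson additions, and $M^-$ by deleting each member $\sigma$ independently with probability $s\,w(A_k(\sigma))/t$. Adding a path to any multiset raises its nullity by zero or one. So adding a path to $M_t$ changes each of $\Phi^\pm$ by at most one.

For $M\subseteq M'$, the difference $Z(M')-Z(M)$ is at least the number of members of $M'\setminus M$ spanned by $M$. It is at most the number of members of $M'\setminus M$ that are redundant in $M'$. Since $M_{t-s}\subseteq M^-$ and $M^+\subseteq M_{t+s}$, these facts and the Mecke formula give
\begin{align*}
\Phi^+&\geq s\langle w,1-g_k\rangle, & \E\Phi^+&\leq s\bar w\,h(t+s),\\
\Phi^-&\leq s\langle w,d_k\rangle, & \E\Phi^-&\geq s\bar w\,h(t-s).
\end{align*}
Let $(\psi,\Phi_w)$ be either $(1-g_k-h(t),\,\Phi^+)$ or $(h(t)-d_k,\,-\Phi^-)$. In both cases
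\[
\langle w,\psi\rangle\leq3\delta^2+(\Phi_w-\E\Phi_w)/s .
\]
Let $\mathcal W$ be a fixed family of at most $5^{\rank P}$ such functions $w$. Taking $\zeta=\delta^5$ in \eqref{eq:mgf} gives $\E\max_{w\in\mathcal W}(\Phi_w-\E\Phi_w)\leq\zeta^{-1}\log|\mathcal W|+D\zeta\leq C\delta^5D$. Hence
\begin{equation}\label{eq:tests}
\E\max_{w\in\mathcal W}\langle w,\psi\rangle\leq C\delta^2 .
\end{equation}

In both cases we also have $\E\langle1,\psi\rangle=0$ and $\E\|\psi\|_\infty\leq C$. For $d_k$, the latter holds because the largest of at most $2^n$ Poisson variables with mean $\Lambda_k\geq cn^{3/2}$ has expectation at most $n\log2+(e-1)\Lambda_k$.

Take a $\frac12$-net $\mathcal N$ of the unit sphere in the range of $P$, of size at most $5^{\rank P}$. Then $\|P\psi\|\leq2\max_{z\in\mathcal N}\langle z,\psi\rangle$. For $z\in\mathcal N$, let $z'$ be $z$ truncated to $[-1/\delta,1/\delta]$, and put $w_z=(1+\delta z')/2$. Since $|z-z'|\leq\delta z^2$,
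\[
\langle z,\psi\rangle\leq\frac2\delta\langle w_z,\psi\rangle-\frac1\delta\langle1,\psi\rangle+\delta\|\psi\|_\infty .
\]
Maximizing over $z$, taking expectations and using \eqref{eq:tests} gives $\E\|P\psi\|\leq C\delta$.
\end{proof}

\subsection{Counting Relations}

This subsection prepares the proofs of Lemma~\ref{lem:small} and Proposition~\ref{prop:gap}. Throughout, $t\leq D$.

Throw $\ell$ balls independently and uniformly into $k$ boxes, where ball $i$ carries a nonzero coefficient $a_i\in\F$. Let $\kappa(k,\ell)\in(0,1]$ be the largest probability, over all coefficients and all $y\in\F^k$, that the vector of box sums equals $y$. Conditioning on one ball shows that $\kappa$ is nonincreasing in $\ell$.

\begin{lem}\label{lem:boxes}
\begin{enumerate}
\item $\kappa(k,\ell)\leq(8\ell/k)^{\ell/2}$. Consequently, $\kappa(k,\ell)\leq2^{-\min(\ell,\lfloor k/32\rfloor)}$.
\item If $n/3\leq k\leq n$ and $\ell\geq n^{5/4}$, then $\kappa(k,\ell)\leq r^{-(1-3\varepsilon)k}$.
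\end{enumerate}
\end{lem}

\begin{proof}
For part 1 we may assume that $8\ell<k$ and that $y$ has at most $\ell$ nonzero entries. Call a ball a repeat if it lands in the support of $y$ or in a box already occupied. Given the earlier balls, this has probability at most $2\ell/k$. If the sums equal $y$, no ball outside the support of $y$ is alone in its box, so at least half of the balls are repeats. This has probability at most $2^\ell(2\ell/k)^{\ell/2}$. The consequence follows from monotonicity in $\ell$.

For part 2, let $\omega$ be a primitive complex $r$th root of unity. Fourier inversion bounds the probability by
\[
r^{-k}\sum_{\xi\in\F^k}\prod_{i=1}^\ell\Big|\frac1k\sum_{x=1}^k\omega^{a_i\xi_x}\Big| .
\]
At most $r\,2^kr^{\varepsilon k}\leq r^{1+2\varepsilon k}$ vectors $\xi$ take a single value in more than $(1-\varepsilon)k$ coordinates. For any other $\xi$, two independent random coordinates differ with probability at least $\varepsilon$. Each factor then has square at most $1-\varepsilon(1-\cos(2\pi/r))$, so the product is at most $e^{-c\ell}\leq r^{-k}$. The total is at most $r^{-k}(r^{1+2\varepsilon k}+1)\leq r^{-(1-3\varepsilon)k}$.
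\end{proof}

Define the \emph{cost} of a multiset $J$ of paths as $\sum_{A\neq\emptyset}\log\big(1/\kappa(|A|,\ell_J(A))\big)$. Each term is nonnegative.

\begin{lem}\label{lem:cost}
The probability that $M_t$ contains a relation of size $j$ and cost at least $y$ is at most $\frac{(rt)^j}{j!}e^{-y}\leq(erD/j)^je^{-y}$.
\end{lem}

\begin{proof}
Fix $j$ nonzero coefficients, and reveal a family $J$ of $j$ independent uniform paths one level at a time, starting from $X$. Let $Y_k$ be the indicator that the coefficients cancel on every edge of level $k$, divided by $\prod_{|A|=k}\kappa(k,\ell_J(A))$. Given the paths down to level $k$, they choose their next edges independently and uniformly. So $Y_k$ has conditional mean at most one, and $\prod_kY_k$ has mean at most one. By Markov's inequality, the probability that the coefficients cancel everywhere and the cost is at least $y$ is at most $e^{-y}$. Sum over the coefficients and apply the Mecke formula.
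\end{proof}

For a size $j$ with $1\leq j\leq De^{-n^{1/4}}$, put
\[
u=\log(D/j),\qquad L=u/\sqrt{\log n},\qquad\mathcal I=\{k:|k-n/2|\leq L\}.
\]
Then $\log n=o(L)$ and $L=o(n)$. By Lemma~\ref{lem:sizes}, uniformly in $j$,
\begin{equation}\label{eq:window}
D\Big/\binom nk=e^{o(L)}\qquad\text{for }k\in\mathcal I.
\end{equation}
Call a multiset $J$ of size $j$ \emph{$\beta$-dispersed} if the following holds for all $k,l\in\mathcal I$ with $|k-l|\geq L/10$. The share of all paths whose nodes at levels $k$ and $l$ are both visited by $J$ is at most $e^{-u-\beta L}$.

\begin{lem}\label{lem:dispersed}
For each fixed $\beta>0$ there is $c>0$ such that, for every such $j$, the probability that $M_t$ contains a $\beta$-dispersed relation of size $j$ is at most $e^{-cjL}$.
\end{lem}

\begin{proof}
Let $J$ be such a relation. Call $A$ crowded if $\ell_J(A)\geq\sqrt n$. The members of $J$ make $j|\mathcal I|$ visits to the levels in $\mathcal I$.

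Suppose that at least half of these visits are to uncrowded nodes. By Lemma~\ref{lem:boxes}, each such node contributes at least $\frac15\ell_J(A)\log n$ to the cost. So the cost is at least $\frac1{10}j|\mathcal I|\log n$. Since $\log(erD/j)=L\sqrt{\log n}+O(1)$, Lemma~\ref{lem:cost} bounds the probability of this case by $e^{-cjL\log n}$.

Otherwise $j\geq\sqrt n$, and by the Cauchy--Schwarz inequality at least a quarter of the triples $(\sigma,k,l)\in J\times\mathcal I^2$ have both $A_k(\sigma)$ and $A_l(\sigma)$ crowded. At most an eighth of the pairs $(k,l)$ have $|k-l|<L/10$. So for some pair with $|k-l|\geq L/10$, at least $j/8$ members of $J$ meet both $B$ and $B'$, the sets of crowded nodes at these two levels. Each of these sets has at most $j/\sqrt n$ nodes. Since $J$ is dispersed, a uniform path meets both with probability at most $e^{-u-\beta L}$.

There are at most $n^2(e2^n\sqrt n/j)^{2j/\sqrt n}\leq n^2e^{2uj/\sqrt n}=e^{o(jL)}$ choices of $(k,l,B,B')$ with these last two properties. For each choice, the number of members of $M_t$ meeting both sets is Poisson with mean at most $je^{-\beta L}$. It reaches $j/8$ with probability at most $(8e^{1-\beta L})^{j/8}$. A union bound completes the proof.
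\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Among one, two or three distinct paths, some edge is used exactly once. So a relation of distinct paths has size $j\geq4$.

If $j\leq\log^2n$, Lemma~\ref{lem:boxes} shows that the cost is at least
\[
\frac j2\sum_{k=1}^n\log\frac k{8j}=\Big(\frac12-o(1)\Big)j\log n! .
\]
Since $rD=(n!)^{o(1)}$, Lemma~\ref{lem:cost} bounds the total probability for these sizes by $(n!)^{-2+o(1)}$.

Now let $\log^2n<j\leq\delta^{1/4}D$, so that $u\geq\gamma n$ with $\gamma=\rho^2/80$. Choose a constant $\varrho<1$ so close to one that $\rank P_\varrho\leq e^{\gamma n/2}\leq e^{u/2}$. The kernel of $P_\varrho$ with respect to the uniform distribution on a level is positive semidefinite. By symmetry its diagonal entries equal $\rank P_\varrho$, so all its entries are at most this number. A set $B$ occupying a share $\mu$ of the level thus has $\|P_\varrho1_B\|^2\leq e^{u/2}\mu^2$.

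By \eqref{eq:window}, any $j$ paths visit a share at most $e^{-u+o(L)}$ of each level in $\mathcal I$. By \eqref{eq:mix}, the share of paths in the definition of dispersion is at most
\[
e^{-3u/2+o(L)}+\varrho^{L/10}e^{-u+o(L)}.
\]
Hence every multiset of size $j$ is $\beta$-dispersed, for a constant $\beta>0$. By Lemma~\ref{lem:dispersed}, the total probability for these sizes is at most $\sum_{j>\log^2n}\exp(-cjn/\sqrt{\log n})$. This is smaller than every fixed power of $1/n!$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

For $\varrho\leq1/2$ and functions $z_k$ on the levels $k=0,\dots,n$, summing \eqref{eq:mix} over pairs of levels gives
\begin{equation}\label{eq:bessel}
\avg\Big(\sum_k(Q_\varrho z_k)(A_k)\Big)^2\leq3\sum_k\|z_k\|^2 .
\end{equation}
We use this inequality here and in the next subsection.

\begin{proof}[Proof of the proposition]
Write $h=h(t)$ and $T=T_t$, and suppose that $\delta^{1/2}\leq h\leq1-6\varepsilon$. We show that, with probability $1-o(1)$, the sample contains a relation of a kind that occurs with probability $o(1)$. All estimates are uniform in $t$ and $h$, so this is a contradiction for large $n$.

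By regularity and Markov's inequality, with probability $1-o(1)$ we have $\|Pd_k-h\|\leq\delta^{3/4}\leq\delta^{1/4}h$ for all $k$. In that case $|T|=t\langle d_k,1\rangle=(1+o(1))th$.

Each path $\sigma$ defines the quadratic form $z\mapsto\big(\sum_k(Qz_k)(A_k(\sigma))\big)^2$ on a space of dimension $2^n$. Its norm is at most $\sum_k\binom nk=2^n$, and its average has norm at most $3$ by \eqref{eq:bessel}. Condition on $|M_t|$, which is at most $2D$ with probability $1-o(1)$, and apply the matrix Chernoff bound with $\mu=6D$. With probability $1-o(1)$,
\[
\sum_{\sigma\in M_t}\Big(\sum_k(Qz_k)(A_k(\sigma))\Big)^2\leq6e^2D\sum_k\|z_k\|^2\qquad\text{for all }z.
\]
Taking $z_k=Qd_k$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sum_k\|Qd_k\|^2=\frac1t\sum_{\sigma\in T}\sum_k(Qd_k)(A_k(\sigma))\leq\frac1t\Big(6e^2D\,|T|\sum_k\|Qd_k\|^2\Big)^{1/2}.
\]
So $\sum_k\|Qd_k\|^2=O(h)$. Altogether, with probability $1-o(1)$,
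\begin{equation}\label{eq:spread}
|T|=(1+o(1))th,\qquad\max_k\|Pd_k\|\leq2h,\qquad\sum_k\|d_k-h\|^2=O(h).
\end{equation}

A uniformly random solution $a$ of $\sum_{\sigma\in M_t}a_\sigma q_\sigma=0$ is nonzero at each member of $T$ with probability $1-1/r$. Hence, on the event \eqref{eq:spread}, there is a relation $J\subseteq T$ of size $j\geq(1-1/r)|T|$. Note that $j/D$ is within a constant factor of $h$. There are three cases.

\emph{Case 1: $h\leq e^{-2n^{1/4}}$.} Here $j\leq De^{-n^{1/4}}$. For $k\in\mathcal I$, the indicator of the nodes of level $k$ visited by $J$ is at most $\Lambda_kd_k\leq e^{o(L)}d_k$. By \eqref{eq:mix} and \eqref{eq:spread}, the share of paths in the definition of dispersion is at most
\[
e^{o(L)}\avg d_k(A_k)d_l(A_l)\leq e^{o(L)}\big(h^2+\rho^{L/10}h\big).
\]
Since $h=e^{-u+O(1)}$, the relation $J$ is $\beta$-dispersed for a constant $\beta>0$. By Lemma~\ref{lem:dispersed}, summed over $j$, such a relation exists with probability $o(1)$.

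\emph{Case 2: $e^{-2n^{1/4}}<h\leq n^{-1/8}$.} Consider the levels with $|k-n/2|\leq\sqrt n$, where $\Lambda_k=O(n^{3/2})$. On these levels the loads of $J$ sum to at least $j\sqrt n$. By \eqref{eq:spread}, their squares sum to at most
\[
\sum_{|k-n/2|\leq\sqrt n}t\Lambda_k\|d_k\|^2=O\big(tn^{3/2}(h+\sqrt n\,h^2)\big)=j\sqrt n\cdot O\big(n(1+\sqrt n\,h)\big).
\]
So at least half of the total load lies on nodes whose load is $O(n(1+\sqrt n\,h))$. By part 1 of Lemma~\ref{lem:boxes}, each such node contributes at least $c\,\ell_J(A)/(1+\sqrt n\,h)$ to the cost. The cost of $J$ is therefore at least $cj\min(\sqrt n,1/h)$. On the other hand,
\[
\log(erD/j)=\log(1/h)+O(1)=o\big(\min(\sqrt n,1/h)\big).
\]
By Lemma~\ref{lem:cost}, summed over $j$, such a relation exists with probability $o(1)$.

\emph{Case 3: $n^{-1/8}<h\leq1-6\varepsilon$.} Now $h\Lambda_k\geq cn^{11/8}$. A node of level $k$ with $\ell_J(A)<n^{5/4}$ must therefore satisfy $d_k(A)\leq h/2$ or $\ell_{T\setminus J}(A)\geq h\Lambda_k/4$. By \eqref{eq:spread} and Chebyshev's inequality, the number of nodes of the first kind is $O\big(h^{-1}\max_k\binom nk\big)=o(2^n)$. Since $|T\setminus J|\leq|T|/r$, the nodes of the second kind form a share at most $5/r\leq\varepsilon/2$ of each level.

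It follows that at least $(1-\varepsilon)2^n$ nodes have load at least $n^{5/4}$ and size at least $n/2-n^{2/3}$. By part 2 of Lemma~\ref{lem:boxes}, the cost of $J$ is at least $(1-4\varepsilon)D\log r$. Also $j\leq j_0$, where $j_0=(1-6\varepsilon+o(1))D$. By Lemma~\ref{lem:cost}, such a relation exists with probability at most
\[
\sum_{j\leq j_0}\frac{(rt)^j}{j!}\,r^{-(1-4\varepsilon)D}\leq e^Dr^{-(2\varepsilon-o(1))D}=o(1),
\]
because $r^\varepsilon\geq e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:end}}

\begin{proof}
We bound $\E\dim U_t$ from below and compare it with $\E|M_t|=t$. Write $\bar g=1-h(t)<6\varepsilon$ and $g(A)=g_{|A|}(A)$. Let $\lambda_k=t/N_k\geq(1-o(1))\lambda$ be the mean load of an edge of level $k$. All loads refer to the sample.

\medskip\noindent\emph{Step 1: Good nodes and sound edges.}
Let $V$ be the space of all $\F$-valued vectors on the edges, modulo $U_t$. The \emph{value} of a set of edges is the class of its indicator in $V$. We write $[\eta]$ for the value of a single edge $\eta$. Every sampled path has value zero.

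An \emph{upper segment} at $A$ is a directed route from $X$ to $A$, and a \emph{lower segment} is a directed route from $A$ to $\emptyset$. A segment is \emph{typical} if more than half of the segments of its kind at $A$ share its value. The two segments of a uniform path through $A$ are independent and uniform, and their values sum to zero with probability $1-g(A)$. So, for each kind, some value has share at least $1-g(A)$. The share of atypical segments of either kind is thus at most $g(A)$ if $g(A)<1/2$, and at most $2g(A)$ always.

Define $\theta$ by $200e\theta=e^{-200}$. Call $A$ \emph{good} if $g(A)\leq\theta$, and \emph{bad} otherwise. At a good node, let $\phi(A)$ be the value of the typical upper segments. Since $3\theta<1$, some path through $A$ has value zero and two typical segments. So the typical lower segments have value $-\phi(A)$. In particular, $\phi$ vanishes at $X$ and at $\emptyset$ when these nodes are good.

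Call an edge $\eta$ from $A$ to $A'$ \emph{sound} if it lies on a path of value zero whose upper segment at $A$ and lower segment at $A'$ are typical. When $A$ and $A'$ are good,
\begin{equation}\label{eq:potential}
\eta\text{ is sound}\iff[\eta]=\phi(A')-\phi(A).
\end{equation}
Hence a path with only good nodes and sound edges has value zero.

Call an edge of level $k$ \emph{light} if its load is at most $\lambda_k/100$, and \emph{heavy} otherwise. The properties of being atypical, bad, unsound or light all persist when a path is removed from the sample. Define
\[
b=\E\avg\#\{\text{bad nodes on }\sigma\},\qquad v=\E\avg\#\{\text{heavy unsound edges on }\sigma\}.
\]
By symmetry, $b$ is the sum over levels of the probability that a given node of that level is bad, and similarly for $v$.

\medskip\noindent\emph{Step 2: Light edges.}
By the Chernoff bound, an edge of level $k$ is light with probability at most $e^{-0.94\lambda_k}\leq e^{-0.93\lambda}$. Call the edge \emph{central} if $n/3\leq k\leq2n/3$. For other edges $\lambda_k$ is exponentially large in $n$, so the probability that any of them is light is at most $e^{-n}$.

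Condition a uniform path on using a given node or edge. It then uses any other given central edge with probability at most $3/n$, because it must make one particular choice among at least $n/3$. For distinct central edges $\eta$ and $\eta'$, the number of sampled paths using $\eta'$ but not $\eta$ is thus Poisson with at least $1-3/n$ times the mean load of $\eta'$. It is independent of the load of $\eta$. It follows that, for any two distinct edges,
\begin{equation}\label{eq:pair}
\Prob(\text{both are light})\leq e^{-1.8\lambda}.
\end{equation}

Let $g^\circ(A)$ be the share of paths through $A$ that contain a light edge, and let $s_\eta$ be the share that contain $\eta$. Then $\sum_\eta s_\eta=n$. If all light edges are central, then $g^\circ(A)\leq S=\sum_{\eta\text{ light}}s_\eta$, and the sum of $s_\eta s_{\eta'}$ over ordered pairs of distinct light edges is at least $S^2-3S/n$. By \eqref{eq:pair} and Markov's inequality, for every fixed $y>0$,
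\begin{equation}\label{eq:light}
\Prob\big(g^\circ(A)>y\big)=O\big(n^2e^{-1.8\lambda}\big).
\end{equation}

\medskip\noindent\emph{Step 3: Heavy edges.}
Fix an edge $\eta$ of level $k$. Let $x_i$ be the probability that it has load $i$ and is unsound. Let $y_i$ be the probability that it has load $i$ and a bad endpoint.

If $\eta$ is unsound, each sampled path through it has an atypical segment above or below $\eta$. Both facts persist when that path is removed. When both endpoints are good, a share at most $2\theta$ of all paths through $\eta$ have such a segment. So the Mecke formula gives
\[
(i+1)x_{i+1}\leq\lambda_k(2\theta x_i+y_i).
\]
Iterate this inequality, using $\ell!/i!\geq(\ell/e)^{\ell-i}$. For $\ell>\lambda_k/100$ we have $2e\theta\lambda_k/\ell\leq e^{-200}$, and so
\[
x_\ell\leq e^{-200\ell}+\frac1{2\theta}\sum_{i<\ell}y_i\,e^{-200(\ell-i)}.
\]
Summing over these $\ell$ shows that $\eta$ is heavy and unsound with probability at most $2e^{-2\lambda_k}+\theta^{-1}\sum_iy_i$. Summing over levels gives
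\begin{equation}\label{eq:heavy}
v\leq Cb+e^{-1.9\lambda}.
\end{equation}

\medskip\noindent\emph{Step 4: Bad nodes.}
For a function $\psi$ on the nodes and an inner node $A$, let $\widetilde\psi(A)$ be the mean of $\psi$ over the parents of $A$ plus its mean over the children of $A$. We claim that, for an absolute constant $\tau>0$,
\begin{equation}\label{eq:node}
\Prob(A\text{ is bad})\leq2e^{-n}+C\,\Prob\big(\widetilde g(A)>\tau\big).
\end{equation}

Let $k=|A|$ and $\alpha=\theta/4$. Call $A$ \emph{mixed} if, for every set of parents and every set of children, each of share at least $\alpha$, at least $\alpha^2\Lambda_k/2$ sampled paths through $A$ meet both sets. There are at most $2^n$ pairs of sets, and $\Lambda_k\geq cn^{3/2}$. So $A$ is mixed except with probability $e^{-n}$.

Call a path through $A$ \emph{clean} if its upper segment at the parent it uses and its lower segment at the child it uses are typical. A share at most $2\widetilde g(A)$ of the paths through $A$ are unclean. Let $Y$ be the number of unclean sampled paths through $A$.

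Label each parent by its typical upper value plus the value of its edge to $A$. Label each child by minus the sum of its typical lower value and the value of its edge from $A$. A parent or child without the required typical value gets a new label of its own. A clean path has value zero exactly when its parent and child have the same label.

Suppose that $A$ is mixed and $Y<\alpha^2\Lambda_k/2$. Then any set of parents and any set of children, each of share at least $\alpha$, are joined by a clean sampled path, and so have a label in common. Thus a set of labels carried by a share at least $\alpha$ of one side is carried by a share more than $1-\alpha$ of the other.

Some single label is carried by a share at least $\alpha$ of the parents. Otherwise we could split the labels into two groups, each carried by at least $\alpha$ of the parents and hence by more than $1-\alpha$ of the children, which is impossible. This label is carried by more than $1-\alpha$ of the children, and then by more than $1-\alpha$ of the parents. Hence $g(A)\leq2\alpha+2\widetilde g(A)$. If $A$ is also bad, it follows that $\widetilde g(A)>\theta/4$.

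By persistence and the Mecke formula, $\E[1_{A\text{ bad}}\,Y]\leq2\Lambda_k\,\E[1_{A\text{ bad}}\,\widetilde g(A)]$. Markov's inequality now gives
\[
\Prob(A\text{ is bad})\leq e^{-n}+C_0\,\E[1_{A\text{ bad}}\,\widetilde g(A)],\qquad C_0=4/\theta+4/\alpha^2 .
\]
Since $\widetilde g\leq2$, this implies \eqref{eq:node} with $\tau=1/(2C_0)$.

\medskip\noindent\emph{Step 5: A first estimate.}
Let $f:\cL\to[0,1]$, and let $\psi_k$ be the conditional mean of $f$ given $A_k$. For $\varrho\leq1/2$, the dual form of \eqref{eq:bessel} is $\sum_k\|Q_\varrho\psi_k\|^2\leq3\avg f^2\leq3\avg f$. For any real number $y$ we also have $\|K\psi_k-y\|^2\leq\|P_\varrho\psi_k-y\|^2+\varrho^2\|Q_\varrho\psi_k\|^2$. Since $\widetilde\psi_k=K\psi_{k+1}+K\psi_{k-1}$, we obtain
\begin{equation}\label{eq:smooth}
\sum_{k=1}^{n-1}\|\widetilde\psi_k-2y\|^2\leq4\sum_{k=0}^n\|P_\varrho\psi_k-y\|^2+12\varrho^2\avg f .
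\end{equation}

Choose $\varepsilon$ with $6\varepsilon\leq\min(\theta/2,\tau/4)$. On levels $0$ and $n$ we have $P=I$, so by regularity $X$ and $\emptyset$ are bad with probability $O(\delta)$. At an inner node, $\widetilde g>\tau$ implies $\widetilde g-2\bar g>\tau/2$.

Apply \eqref{eq:smooth} with $\varrho=\rho$, $y=\bar g$, and $f$ the indicator of a nonzero value. Since $\|Pg_k-\bar g\|\leq1$, regularity gives $\E\|Pg_k-\bar g\|^2=O(\delta)$. By \eqref{eq:node}, symmetry and Chebyshev's inequality,
\[
b\leq C\rho^2\bar g+O(n\delta).
\]
A path of nonzero value has a bad node, a heavy unsound edge or a light edge. So by \eqref{eq:heavy},
\[
\bar g\leq b+v+ne^{-0.93\lambda}\leq C\rho^2\bar g+O\big(ne^{-0.93\lambda}\big).
\]
The constant $C$ does not depend on $\rho$, so we may require $C\rho^2\leq1/2$. Then $\bar g\leq e^{-0.9\lambda}$, and by regularity
\begin{equation}\label{eq:first}
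\E\|Pg_k\|^2=O\big(e^{-1.8\lambda}\big)\qquad\text{for all }k.
\end{equation}

\medskip\noindent\emph{Step 6: A second estimate.}
We repeat the argument after setting aside the light edges. Let $f^*$ be the indicator that a path has nonzero value and no light edge, and let $g_k^*$ be its conditional mean given $A_k$. Then
\[
0\leq g^*\leq g\leq g^*+g^\circ,\qquad\E\avg f^*\leq b+v .
\]
Put $\varrho=\rho+\rho^{1/9}$, which we may assume is at most $1/2$. We claim that
\begin{equation}\label{eq:low}
\E\|P_\varrho g_k^*\|^2=O\big(e^{-1.6\lambda}\big)\qquad\text{for all }k.
\end{equation}

If $\min(k,n-k)\leq(1-\rho)(n+1)/2$, then $P=I$ on level $k$, and the claim follows from \eqref{eq:first}. Otherwise, let $G$ be the operator that passes from level $k$ to level $k-1$ and back. It is positive semidefinite and has nonnegative entries. By \eqref{eq:eigen}, its eigenvalues are at most one, and at most $\rho^2$ on the range of $Q$. On the range of $P_\varrho$, each factor on the left of \eqref{eq:eigen} is at least $1-(1-\varrho)/(1-\rho)\geq\rho^{1/9}$. So, for every positive integer $R$,
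\[
\rho^{2R/9}\|P_\varrho g_k^*\|^2\leq\langle g_k^*,G^Rg_k^*\rangle\leq\langle g_k,G^Rg_k\rangle\leq\|Pg_k\|^2+\rho^{2R}.
\]
Taking $R=\lceil0.9\lambda/\log(1/\rho)\rceil$ and using \eqref{eq:first} proves \eqref{eq:low}.

If $\widetilde g(A)>\tau$, then $\widetilde{g^*}(A)>\tau/2$ or one of the $n$ neighbors of $A$ has $g^\circ>\tau/4$. Bound the first event by \eqref{eq:smooth}, with $f=f^*$ and $y=0$, and the second by \eqref{eq:light}. With \eqref{eq:node}, \eqref{eq:low} and \eqref{eq:heavy}, this gives
\[
b\leq C\varrho^2(b+v)+O\big(ne^{-1.6\lambda}\big)\leq C\varrho^2b+O\big(ne^{-1.6\lambda}\big).
\]
Our last requirement on $\rho$ is that $C\varrho^2\leq1/2$. Using \eqref{eq:heavy} once more, we conclude that
\begin{equation}\label{eq:second}
b+v\leq e^{-1.5\lambda}.
\end{equation}

\medskip\noindent\emph{Step 7: Counting dimensions.}
Let $\mathcal B$ be the set of edges that are unsound or have a bad endpoint. By \eqref{eq:potential}, $V$ is spanned by the values of the edges in $\mathcal B$ together with the $\phi(A)$ for good inner nodes $A$. So $\dim V\leq|\mathcal B|+2^n-2$, which means that $\dim U_t\geq D-|\mathcal B|$. Each edge of $\mathcal B$ is of at least one of three kinds.
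\begin{enumerate}
\item It has load zero. The expected number of such edges is
\[
\sum_kN_ke^{-t/N_k}\leq\Gamma+(D-t)\sum_ke^{-\lambda_k}\leq\Gamma+De^{-1.8\lambda}.
\]
\item It has a bad endpoint, or is heavy and unsound. The expected number of such edges is at most $D(2b+v)$.
\item It is light and unsound, and lies on a sampled path $\sigma$. Since $\sigma$ has value zero, \eqref{eq:potential} shows that $\sigma$ has a bad node or a second unsound edge. After $\sigma$ is removed from the sample, it therefore has a bad node, a heavy unsound edge or two light edges. By the Mecke formula and \eqref{eq:pair}, the expected number of edges of this kind is at most $nt\big(b+v+n^2e^{-1.8\lambda}\big)$.
\end{enumerate}
By \eqref{eq:second}, $\E|\mathcal B|\leq\Gamma+2De^{-1.4\lambda}$. Hence $t\geq\E\dim U_t\geq D-\Gamma-2De^{-1.4\lambda}$.
\end{proof}

\end{document}
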